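\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\let\phi\varphi
\newcommand{\ze}{\zeta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Local structure of solutions to the metrizability equation]{The local structure of solutions to the metrizability equation: normal forms and stratifications without rank assumptions}
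\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the local form of every solution of the projective metrizability equation, with no assumption on the rank of the solution or of its prolongation. The equation is shown to admit gauge transformations analogous to those of Poisson geometry. Up to these, a solution is locally a solution on the flat projective sphere, except at points of corank one, where exactly one free function of one variable appears. It follows that the zeros of finite order $k$ of the determinant form a smooth hypersurface. This is a projective infinity of order $2/k$, which carries a conformal structure if $k=1$ and is totally geodesic otherwise. In particular, on a connected real analytic projective manifold, the degeneracy locus of a solution is empty, a smooth hypersurface, or everything. The results extend the stratification theorems of Flood and Gover to all solutions. They also give, without curvature assumptions, necessary and sufficient asymptotic forms for a metric whose projective structure extends to a boundary at infinity.
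\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A solution of an overdetermined geometric PDE often divides the underlying manifold into strata which carry different geometries. One then wants to know whether the strata are smooth, what their geometries are, and how these fit together. For the normal solutions of first BGG equations the answers are given by the work of \v Cap, Gover and Hammerl \cite{CGH1,CGH2}: the stratification is locally that of a homogeneous model. In this article we answer the questions for \emph{all} solutions of one such equation.

A \emph{projective structure} $\bp$ on a manifold $M$ of dimension $n\geq2$ is a class of torsion free connections with the same unparametrized geodesics. The \emph{metrizability equation} of Sinjukov and Mike\v s \cite{Sinj,Mik} is the projectively invariant equation
\begin{equation}\label{meteq}
\operatorname{trace-free}(\nabla_c\ze^{ab})=0
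\end{equation}
on symmetric contravariant $2$-tensors $\ze$ of projective weight $-2$. Write $\tau=\det\ze$, which is a density of weight $2$. Where $\tau\neq0$, a solution determines a metric $g$ by $g^{-1}=|\tau|\ze$, and the Levi-Civita connection $\nabla^g$ lies in $\bp$. The metric is singular along the \emph{degeneracy locus} $\cD(\ze)=\{\tau=0\}$. We say that $\ze$ has signature $(p,q,m)$ at a point if it has $p$ positive, $q$ negative and $m$ zero eigenvalues there.

A solution prolongs to a symmetric bilinear form $L(\ze)$ on the cotractor bundle, which has rank $n+1$. Flood and Gover \cite[Theorems 1.1 and 1.2]{FG} described $\cD(\ze)$ when $L(\ze)$ has constant rank $n+1$ or $n$. If $\cD(\ze)$ is a non-empty proper subset of $M$, then in the first case it is a conformal hypersurface and a projective infinity of order $2$. In the second it is a totally geodesic hypersurface and a projective infinity of order $1$. Since $\det L(\ze)$ extends a constant multiple of the scalar curvature of $g$ \cite{CG3}, the rank of $L(\ze)$ can vary in a complicated way. For this reason it is suggested in \cite{FG} that a constant rank hypothesis is needed for a reasonable theory.

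We show that no hypothesis is needed. The main tool is the following operation. Let $B_{ab}$ be a symmetric tensor of weight $2$ for which the endomorphism $A=1+\ze B$ of $TM$ is invertible. The \emph{gauge transform} of $\ze$ by $B$ is
\begin{equation}\label{gauge}
\ze^B:=|\det A|^{\frac1{n+1}}A^{-1}\ze .
\end{equation}
It has the same image as $\ze$, and off $\cD(\ze)$ its metric is $g+B/|\tau|$. We call $\ze$ and $\ze^B$ \emph{equivalent} if they also have the same signature at each point. If $\ze$ solves \eqref{meteq}, then so does $\ze^B$, in general for a different projective structure. Write $\xi\odot\xi'=\xi\otimes\xi'+\xi'\otimes\xi$.

\begin{theorem}\label{one}
Let $(M,\bp)$ be a projective manifold, let $\ze$ be any solution of \eqref{meteq}, and suppose that $\ze$ has signature $(p,q,m)$ at $x\in M$. There are coordinates $(y_1,\dots,y_{p+q},z_1,\dots,z_m)$ centred at $x$ such that, near $x$, $\ze$ is equivalent to
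\[
\ze_0=\eta+\ze_\perp,\qquad \eta=\sum_{i\leq p}\pa_{y_i}\otimes\pa_{y_i}-\sum_{i>p}\pa_{y_i}\otimes\pa_{y_i}.
\]
Here densities are trivialized by $|dy\,dz|$, and $\ze_\perp$ is as follows.

\noindent (i) If $m=0$, then $\ze_\perp=0$.

\noindent (ii) If $m=1$, then $\ze_\perp=f(z)\,\pa_z\otimes\pa_z$ for a smooth function $f$ with $f(0)=0$.

\noindent (iii) If $m\geq2$, then $\ze_\perp$ is exactly one of
\[
0,\qquad E\otimes E,\qquad -E\otimes E,\qquad E\odot\pa_{z_1},\qquad\text{where } E=\textstyle\sum_j z_j\pa_{z_j}.
\]
In cases (i) and (iii), $\ze$ is locally equivalent to a solution on the flat projective sphere. Conversely, every gauge transform of every such $\ze_0$, with $f$ arbitrary, solves \eqref{meteq} for some projective structure.
\end{theorem}

Thus all germs of solutions are produced by explicit formulae from free data. The projective structures belonging to a given solution are described by Lemma \ref{mu}. To state the consequences for the degeneracy locus, let $\cD_k$ be the set on which $\tau$ vanishes to order exactly $k$, so that
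\[
\cD(\ze)=\coprod_{k\in\{1,2,\dots,\infty\}}\cD_k .
\]

\begin{theorem}\label{two}
Let $(M,\bp)$ be a connected projective manifold and let $\ze$ be any solution of \eqref{meteq}. Then the following hold.

\noindent (i) For $k<\infty$, the set $\cD_k$ is open in $\cD(\ze)$, and is empty or a smoothly embedded hypersurface. Locally, on each side of it, $g$ is projectively compact of order $2/k$. The signatures on the two sides differ if and only if $k$ is odd.

\noindent (ii) $\cD_1$ consists of the points of $\cD(\ze)$ at which $L(\ze)$ is nondegenerate. There $\ze$ has rank $n-1$ and induces a conformal structure on $\cD_1$.

\noindent (iii) For $2\leq k<\infty$, $\cD_k$ is totally geodesic. Along it $\ze$ has rank $n-1$, except on a possibly empty hypersurface $\Sigma_0$ of $\cD_2$, where the rank is $n-2$. Each $\cD_k\setminus\Sigma_0$ has a canonical metric whose Levi-Civita connection lies in the induced projective class. On $\cD_2$ this metric comes from a solution of \eqref{meteq} obtained by restricting $\ze$. It has $\Sigma_0$ as a projective infinity of order $2$, and $\Sigma_0$ inherits a conformal structure.

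\noindent (iv) $\cD_\infty$ is closed. Near a point of its frontier it has the form $\R^{n-1}\times Z$, with $Z\subset\R$ closed and with totally geodesic slices $\R^{n-1}\times\{z\}$. Near every other point of $M$, the partition by the signature of $\ze$ is diffeomorphic to that of a solution on the flat sphere. If $\bp$ is real analytic, then $\cD_\infty$ is empty or all of $M$.

\noindent (v) If $\ze$ has rank at most $n-2$ on some non-empty open set, then there is a single solution on the flat sphere to which $\ze$ is everywhere locally equivalent.
\end{theorem}

The situations of Theorems 1.1 and 1.2 of \cite{FG} fall under the cases $\cD(\ze)=\cD_1$ and $\cD(\ze)=\cD_2$ respectively. Theorem \ref{two} is sharp: every order $k$, and every closed transverse set $Z$, occurs on a torus (Remark \ref{torus}). Proposition \ref{leaves} gives the geometry of the strata of all ranks.

The same method applies to projective compactification.

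\begin{theorem}\label{three}
Let $\overline M$ be a manifold with boundary and let $g$ be a pseudo-Riemannian metric on its interior. The following are equivalent.

\noindent (a) The projective structure of $\nabla^g$ extends smoothly to $\overline M$, but $\nabla^g$ does not extend to a neighbourhood of any boundary point.

\noindent (b) Near each boundary point $x$ there are a defining function $z$ for the boundary and a symmetric tensor $h$, smooth up to the boundary, such that $g$ has one of the forms
\begin{align}
g&=\pm\frac{dz^2}{f(z)^2}+\frac{h}{f(z)},\label{form1}\\
g&=\frac{z\,du\,dz-u\,dz^2}{z^4}+\frac{h}{z^2}.\label{form2}
\end{align}
In \eqref{form1}, $f$ is smooth, $f(0)=0$, $f(z)>0$ for $z>0$, and $h$ is nondegenerate on $\ker dz$ at $x$. In \eqref{form2}, $u$ is a smooth function with $u(x)=0$ and $du\wedge dz\neq0$, and $h$ is nondegenerate on $\ker du\cap\ker dz$ at $x$.
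\end{theorem}

\begin{corollary}\label{mcor}
Suppose that these conditions hold, and let $\Sigma$ be a connected component of the boundary. Then $\tau$ vanishes to the same order $k\in\{1,2,\dots,\infty\}$ at all points of $\Sigma$. The metric is projectively compact along $\Sigma$ if and only if $k<\infty$, and the order is then $2/k$. The form \eqref{form2} occurs only if $k=2$. If $k<\infty$, then near every point of $\Sigma$ not of type \eqref{form2} there is a defining function $\rho$ with
\[
g=C\,\frac{d\rho^2}{\rho^{2k}}+\frac{h}{\rho^k},\qquad
C=\begin{cases}\text{a non-zero constant}&\text{if }k=1,\\ \pm(1+2c\rho^{k-1})&\text{if }k\geq2,\end{cases}
\]
where $h$ is smooth up to the boundary and nondegenerate on $T\Sigma$. The number $c$ depends only on $g$ and $\Sigma$, and it is zero if $\Sigma$ contains a point of type \eqref{form2}.
\end{corollary}

\v Cap and Gover proved that asymptotic forms such as the last one are sufficient for projective compactness of order $2/k$ \cite[Theorem 2.6]{CG1}. They proved necessity for $k=1$ \cite[Theorem 7]{CG2}, and for Ricci-flat metrics away from null infinity \cite{CG1}. Their recent article \cite{CG4} treats order $1$ under asymptotic conditions on the Ricci tensor. It gives a form $C\,d\rho^2/\rho^4+\la\,d\rho/\rho^3+h/\rho^2$ which is also available at null infinity, and characterizes projective compactness by asymptotic differential equations on $C$ and $\la$. Theorem \ref{three} covers all orders and all boundary points, has no curvature hypothesis, and leaves no equations to be solved. For $k=2$ the constant $\pm2c$ is the mass aspect in the sense of \cite{CG4}.

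The models explain the list in Theorem \ref{one}. On the sphere of rays in $\R^{n+1}$, solutions correspond to elements $H\in S^2\R^{n+1}$, and the value at the ray through $X$ is the restriction of $H$ to the annihilator of $X$. The cases in (iii) reflect the possible positions of $X$ relative to $H$. For instance, null infinity of Minkowski space has $m=2$ and $\ze_\perp=E\odot\pa_{z_1}$. In the curved setting we split off the nondegenerate directions, which leaves a solution on an $m$-manifold that vanishes at a point. For $m\geq2$ the equation forces this to be equivalent to a model. For $m=1$ the equation is vacuous, and this is the source of the function $f$.

Our method adapts ideas from Poisson geometry. Formula \eqref{gauge} is a weighted symmetric analogue of the gauge transformations of \v Severa and Weinstein \cite{SW}, and Proposition \ref{split} is an analogue of Weinstein's splitting theorem \cite{W}. The use of flows and of Euler-like vector fields follows \cite{BLM,Mein}. Totally geodesic foliations arise from symmetric bivector fields satisfying a different equation in \cite{MR}, and degenerate solutions of \eqref{meteq} with a fixed kernel are studied in \cite{Con}. A free function of one variable is familiar from the classical normal form for geodesically equivalent metrics; see \cite{BM}, and \cite{AB} for singular points in dimension two. That theory assumes a nondegenerate solution near the point in question, which need not exist here.

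The article is organized as follows. Section \ref{background} recalls the facts we need about the metrizability equation and projective compactness. In Section \ref{gaugesec} we develop gauge transformations and prove the splitting result. Section \ref{results} contains the proofs of the main theorems.

\section{Projective Structures and Projective Compactification}\label{background}

Everything is smooth and all connections are torsion free. We use abstract indices, and we also regard $\ze$ as a map $T^*M\to TM$ and $B$ as a map $TM\to T^*M$. For a one-form $\Upsilon$, the connection $\nabla+\Upsilon$ is $\nabla_\xi\xi'+\Upsilon(\xi)\xi'+\Upsilon(\xi')\xi$.

\subsection{Scales and the metrizability equation}

The bundle $\cE(w)$ of densities of weight $w$ is the power $-w/(n+1)$ of the bundle of volume densities. By a \emph{scale} we mean a positive volume density $\ep$. It trivializes each $\cE(w)$ and determines a unique $\nabla\in\bp$ with $\nabla\ep=0$. We represent a weighted tensor $\ze$ by a \emph{pair} $(\ze,\ep)$, consisting of an ordinary tensor and a scale. Equation \eqref{meteq} then says that
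\begin{equation}\label{eq}
\nabla_c\ze^{ab}=\delta_c^a\mu^b+\delta_c^b\mu^a,\qquad\nabla\ep=0,
\end{equation}
for some vector field $\mu$. The change of scale by a function $\phi$ is
\begin{equation}\label{rescale}
\hat\ep=e^{(n+1)\phi}\ep,\quad\hat\ze=e^{-2\phi}\ze,\quad\hat\nabla=\nabla+d\phi,\quad\hat\mu=e^{-2\phi}(\mu+\ze\,d\phi),\quad\hat\tau=e^{2\phi}\tau .
\end{equation}
Here $\tau$ is the determinant of $\ze$ in a frame of unit volume. If $K$ is the adjugate of $\ze$, then \eqref{eq} gives
\begin{equation}\label{dtau}
d\tau=2K\mu,\qquad\ze\,d\tau=2\tau\mu .
\end{equation}
Where $\tau\neq0$, the choice $\phi=-\frac12\log|\tau|$ gives $\hat\mu=0$ and $\hat\ze=g^{-1}$. Hence
\begin{equation}\label{LC}
\nabla^g=\nabla-\frac{d\tau}{2\tau}.
\end{equation}
Conversely, a metric $g$ gives the solution $(g^{-1},\vol(g))$ for the projective class of $\nabla^g$.

When no projective structure is specified, we call a pair a \emph{solution} if \eqref{eq} holds for some $\nabla$ and $\mu$. This makes sense also for $n=1$, where every pair is a solution.

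\begin{lemma}\label{mu}
The vector field $\mu$ is determined by the solution $(\ze,\ep)$. The connections satisfying \eqref{eq} are obtained from any one of them by adding the tensors $C^a_{cd}=C^a_{dc}$ with $C^a_{ca}=0$ and $C^a_{cd}\ze^{db}+C^b_{cd}\ze^{ad}=0$.
\end{lemma}

\begin{proof}
The difference $C$ of two such connections is symmetric and trace-free, and
\[
C^a_{cd}\ze^{db}+C^b_{cd}\ze^{ad}=\delta^a_cw^b+\delta^b_cw^a,
\]
where $w$ is the difference of the two vector fields. We show that $w=0$ at a given point. Contraction with $\nu_a\nu_b$, for $\nu\in\ker\ze$, shows that $w\in\im\ze$. Choose a basis in which $i,j,k$ label $\im\ze$ and $\gamma$ labels a complement, of dimension $m$. Lower Latin indices with the inverse $\ze_{ij}$ of $\ze^{ij}$. Taking $(a,b,c)=(\gamma,j,\gamma)$ and summing gives $C^\gamma_{k\gamma}=mw_k$. Taking $(a,b,c)=(i,j,k)$ and contracting with $\ze_{ij}$ gives $C^i_{ki}=w_k$. Thus $0=C^a_{ka}=(m+1)w_k$.
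\end{proof}

For $n\geq2$, let $\cT$ be the standard tractor bundle \cite{BEG}. In the splitting given by $\nabla$, the prolongation of a solution is the section
\[
L(\ze)=\begin{pmatrix}\ze^{ab}&-\mu^a\\-\mu^b&\kappa\end{pmatrix},\qquad\kappa=\tfrac1n\big(\nabla_a\mu^a+P_{ab}\ze^{ab}\big),
\]
of $S^2\cT$, where $P$ is the projective Schouten tensor. By a theorem of Eastwood and Matveev \cite{EM}, $L$ identifies solutions with the parallel sections of a linear connection on $S^2\cT$ naturally constructed from $\bp$. So on a connected manifold a solution with vanishing $2$-jet at one point is zero. Also, solutions are real analytic whenever $\bp$ is.

In an affine chart of the flat sphere, with Euler field $\tilde E$, the solutions are
\begin{equation}\label{flat}
\eta+\tilde E\odot e+\kappa\,\tilde E\otimes\tilde E
\end{equation}
with $\eta$, $e$ and $\kappa$ constant. The corresponding $H\in S^2\R^{n+1}$ has blocks $\eta$, $-e$ and $\kappa$. Suppose that $H$ is degenerate, with $P$ positive and $Q$ negative eigenvalues. Then so is its restriction to the annihilator of any $X\notin\im H$, except that one zero eigenvalue is removed. So the solution has signature $(P,Q,n-P-Q)$ on an open dense set.

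\subsection{Projective compactification}

Following \cite{CG1}, a metric $g$ on the interior of $\overline M$ is \emph{projectively compact of order} $\alpha>0$ if, for local defining functions $\rho$ of the boundary, $\nabla^g+\frac{d\rho}{\alpha\rho}$ extends smoothly to the boundary. We then call the boundary a projective infinity of order $\alpha$.

If the projective structure of $\nabla^g$ extends to $\overline M$, then the solution $\ze$ determined by $g$ extends smoothly as well \cite[Proposition 3]{CG3}. By \eqref{LC}, $g$ is then projectively compact of order $\alpha$ if and only if $|\tau|$ is $\rho^{2/\alpha}$ times a positive smooth function. Similarly, $\nabla^g$ itself extends near a boundary point if and only if $\tau$ is non-zero there.

\section{Gauge Transformations and the Metrizability Equation}\label{gaugesec}

In this section $n\geq1$. In terms of pairs, the gauge transformation \eqref{gauge} is
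\begin{equation}\label{gaugepair}
(\ze,\ep)\longmapsto(\ze',\ep')=\big(A^{-1}\ze,\ |\det A|^{1/2}\ep\big),\qquad A=1+\ze B .
\end{equation}
Since $\ze'=\ze(1+B\ze)^{-1}$, the tensor $\ze'$ is symmetric and has the same image as $\ze$. The identity $(1+\ze B)(1+\ze'B')=1+\ze(B+B')$ shows that gauge transformations of pairs compose by addition. So equivalence is an equivalence relation. The function $|\tau|$ is unchanged by \eqref{gaugepair}, and where $\ze$ is invertible $(\ze')^{-1}=\ze^{-1}+B$. This gives $g'=g+B/|\tau|$.

A continuous family of symmetric forms of constant rank has constant signature. Hence a gauge transformation that is joined to the identity through gauge transformations is an equivalence.

\begin{proposition}\label{gaugeprop}
If $(\ze,\ep)$ is a solution, then so is $(\ze',\ep')$, and $\mu'=A^{-1}\mu$.
\end{proposition}

\begin{proof}
Put $\mu'=A^{-1}\mu$, and note that $A^{-1}=1-\ze'B$. Differentiating $\ze'=A^{-1}\ze$ gives
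\[
\nabla_c\ze'=(1-\ze'B)(\nabla_c\ze)(1-B\ze')-\ze'(\nabla_cB)\ze' .
\]
By \eqref{eq} this reads
\[
\nabla_c\ze'^{ab}=(\delta^a_c-\ze'^{ad}B_{dc})\mu'^b+(\delta^b_c-\ze'^{bd}B_{dc})\mu'^a-\ze'^{ad}\ze'^{be}\nabla_cB_{de}.
\]
Let $\nabla'$ be obtained by adding to $\nabla$ the symmetric tensor
\[
C^a_{cd}=\mu'^aB_{cd}+\tfrac12\ze'^{ae}\big(\nabla_cB_{de}+\nabla_dB_{ce}-\nabla_eB_{cd}\big).
\]
Then
\[
\nabla'_c\ze'^{ab}=\nabla_c\ze'^{ab}+C^a_{cd}\ze'^{db}+C^b_{cd}\ze'^{ad}=\delta^a_c\mu'^b+\delta^b_c\mu'^a .
\]
As $BA^{-1}$ is symmetric, we also have
\[
\tfrac12\nabla_c\log|\det A|=\tfrac12(BA^{-1})_{ab}\nabla_c\ze^{ab}+\tfrac12\ze'^{ab}\nabla_cB_{ab}=B_{ca}\mu'^a+\tfrac12\ze'^{ab}\nabla_cB_{ab}=C^a_{ca}.
\]
This says that $\nabla'\ep'=0$.
\end{proof}

Next we show that vector fields of the form $\ze\alpha$ act by equivalences.

\begin{lemma}\label{flow}
Let $(\ze,\ep)$ be a solution and $\alpha$ a one-form. Let $\Phi_t$ be the flow of $v=\ze\alpha$. Put $s=\alpha(\mu)$, $\beta_{ab}=\nabla_{(a}\alpha_{b)}$, and
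\[
\phi_t=\int_0^t\Phi_u^*s\,du,\qquad B_t=2\int_0^te^{-2\phi_u}\Phi_u^*\beta\,du,\qquad A_t=1+\ze B_t .
\]
Then, wherever the flow is defined, $\det A_t>0$ and
\[
\Phi_t^*\ze=e^{-2\phi_t}A_t^{-1}\ze,\qquad\Phi_t^*\ep=e^{(n+1)\phi_t}(\det A_t)^{1/2}\ep .
\]
\end{lemma}

\begin{proof}
From \eqref{eq} we obtain $\nabla_cv^a=s\delta^a_c+\alpha_c\mu^a+\ze^{ad}\nabla_c\alpha_d$ and $\nabla_v\ze=v\odot\mu$. Hence the Lie derivatives are
\begin{equation}\label{Lie}
\mathcal L_v\ze=-2s\ze-2\ze\beta\ze,\qquad\mathcal L_v\ep=\big((n+1)s+\tr(\ze\beta)\big)\ep .
\end{equation}
Let $\ze_t=e^{2\phi_t}\Phi_t^*\ze$. The first formula gives $\dot\ze_t=-\ze_t\dot B_t\ze_t$. So $G_t=A_t\ze_t-\ze$ satisfies $\dot G_t=-G_t\dot B_t\ze_t$ and $G_0=0$, and therefore vanishes. It follows that $\dot A_t=\ze\dot B_t=A_t\ze_t\dot B_t$. Thus $A_t$ is invertible, and
\[
\tfrac{d}{dt}\log\det A_t=\tr(\ze_t\dot B_t)=2\Phi_t^*\tr(\ze\beta).
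\]
Integrating the second formula of \eqref{Lie} completes the proof.
\end{proof}

Let $\eta$ be a constant diagonal contravariant tensor on $\R^r$ with diagonal entries $\pm1$. For a pair $(\ze_N,\ep_N)$ on an $m$-manifold $N$, write $\eta\oplus\ze_N$ for the pair $(\eta+\ze_N,|dy|\ep_N)$ on $\R^r\times N$.

\begin{lemma}\label{product}
(i) The pair $\eta\oplus\ze_N$ is a solution if and only if $(\ze_N,\ep_N)$ is. In that case $\mu=\mu_N$.

\noindent (ii) Equivalent weighted tensors on $N$, represented in any scales, give equivalent weighted tensors on $\R^r\times N$.
\end{lemma}

\begin{proof}
(i) Let $\eta_{cd}$ denote the pullback of $\eta^{-1}$ from $\R^r$. If $\nabla^N$ satisfies \eqref{eq} on $N$, take its product with the flat connection and add the trace-free tensor $\mu_N^a\eta_{cd}$. The result satisfies \eqref{eq} for $\eta\oplus\ze_N$, with $\mu=\mu_N$.

Conversely, suppose that $\nabla$ satisfies \eqref{eq} for $\eta\oplus\ze_N$. Let $\Gamma$ be its Christoffel symbols in product coordinates, with $i,j$ referring to $\R^r$ and Greek indices to $N$. The symbols $\Gamma^\alpha_{\beta\gamma}$ along $y=0$ define a connection $\nabla^N$. The tensor is block diagonal, so the Greek components of \eqref{eq} give the first equation of \eqref{eq} on $N$. Contracting $\nabla_\gamma\ze^{ij}=0$ with $\eta_{ij}$ gives $\Gamma^i_{\gamma i}=0$. Hence $\nabla\ep=0$ implies $\nabla^N\ep_N=0$.

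(ii) A gauge transformation of pairs on $N$ lifts to the product by pulling back $B$. A change of scale on $N$ by $\phi$ replaces $\eta\oplus\ze_N$ by
\[
\big(\eta+e^{-2\phi}\ze_N,\ e^{(m+1)\phi}|dy|\ep_N\big).
\]
This is also the result of applying \eqref{gaugepair} with $B_{cd}=(e^{-2\phi}-1)\eta_{cd}$, followed by the change of scale by $\phi$ on $\R^r\times N$.
\end{proof}

\begin{proposition}\label{split}
Let $\ze$ be a solution of signature $(p,q,m)$ at $x$. Near $x$, after a diffeomorphism, $\ze$ is equivalent to $\eta\oplus\ze_N$. Here $\eta$ has signature $(p,q)$, and $\ze_N$ is a solution on an $m$-manifold $N$ which vanishes at the point corresponding to $x$.

The same holds if $x$ is a boundary point of $M$ and $\im\ze$ is tangent to the boundary. In that case $N$ has a boundary, to which $\im\ze_N$ is tangent.
\end{proposition}

\begin{proof}
If $\ze(x)=0$ there is nothing to prove. If $n=1$ and $\ze(x)\neq0$, take the scale in which $|\tau|=1$ and a coordinate $y$ with $\ep=|dy|$. By induction and Lemma \ref{product}, it now suffices to split off one direction when $n\geq2$ and $\ze(x)\neq0$.

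Choose a function $w$ with $w(x)=0$ and $\ze(dw,dw)\neq0$ at $x$. Then $v=\ze\,dw$ is transverse to $N=\{w=0\}$ near $x$. The map $(y,z)\mapsto\Phi_y(z)$, for $z\in N$, gives coordinates in which $v=\pa_y$. Let $(\ze^\circ,\ep^\circ)$ be the pair whose components are independent of $y$ and agree with those of $(\ze,\ep)$ along $N$.

The components of $\Phi_t^*(\ze,\ep)$ at $(0,z)$ are those of $(\ze,\ep)$ at $(t,z)$. Using Lemma \ref{flow}, define $B(y,z)=B_y(0,z)$ componentwise and $\phi(y,z)=\phi_y(0,z)$. Then $(\ze,\ep)$ is obtained from $(\ze^\circ,\ep^\circ)$ by the gauge transformation $B$, followed by the change of scale $\phi$. So the two are equivalent.

Along $N$, $dw$ is a non-zero multiple of $dy$, and $\ze\,dw=\pa_y$. Therefore
\[
\ze^\circ=a(z)\,\pa_y\otimes\pa_y+\ze_N(z),
\]
with $a\neq0$ and $\ze_N$ a tensor on $N$. The gauge transformation by $(\operatorname{sgn}a-1/a)\,dy^2$ replaces $a$ by $\operatorname{sgn}a$ and leaves the scale independent of $y$. The resulting pair is a product. It is a solution by Proposition \ref{gaugeprop}, and so its factor on $N$ is a solution by Lemma \ref{product}.

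In the boundary case $v$ is tangent to the boundary. So its flow is defined, $N$ is transverse to the boundary, and the argument is unchanged.
\end{proof}

\section{Normal Forms and Stratifications}\label{results}

\subsection{Solutions that vanish at a point}

By Proposition \ref{split}, it remains to study a solution $(\ze,\ep)$ on a manifold of dimension $m\geq2$ with $\ze(x)=0$. We use coordinates $z_1,\dots,z_m$ centred at $x$, and write $\pa_j=\pa_{z_j}$ and $E=\sum z_j\pa_j$. There are two cases, according to whether $\mu(x)$ vanishes.

\begin{lemma}\label{geod}
Suppose that $\ze(x)=0$. Let $\gamma$ be a non-constant geodesic of $\nabla$ with $\gamma(0)=x$, and define $W$ along $\gamma$ by $\nabla_{\dot\gamma}W=\mu$ and $W(0)=0$. Then $\ze=\dot\gamma\odot W$ along $\gamma$. If $\mu(x)=0$, then $W$ is everywhere proportional to $\dot\gamma$.
\end{lemma}

\begin{proof}
The first claim follows from $\nabla_{\dot\gamma}\ze=\dot\gamma\odot\mu$. For the second, differentiate \eqref{eq} and apply the Ricci identity:
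\[
\delta_b^c\nabla_a\mu^d+\delta_b^d\nabla_a\mu^c-\delta_a^c\nabla_b\mu^d-\delta_a^d\nabla_b\mu^c=R_{ab}{}^c{}_e\ze^{ed}+R_{ab}{}^d{}_e\ze^{ce}.
\]
Let $\nu$ and $\xi$ be parallel along $\gamma$, with $\nu(\dot\gamma)=0$ and $\nu(\xi)=1$. Put $b=\nu(W)$, so that $\ze\nu=b\dot\gamma$. Contraction with $\dot\gamma^a\xi^b\nu_c\nu_d$ gives the linear equation
\[
\ddot b=\nu\big(R(\dot\gamma,\xi)\dot\gamma\big)\,b .
\]
Since $b(0)=0$ and $\dot b(0)=\nu(\mu(x))=0$, we get $b\equiv0$ for every such $\nu$.
\end{proof}

\begin{proposition}\label{quadratic}
If $m\geq2$, $\ze(x)=0$ and $\mu(x)=0$, then near $x$, in suitable coordinates, $\ze$ is equivalent to $0$ or to $(\pm E\otimes E,|dz|)$.
\end{proposition}

\begin{proof}
Use normal coordinates for $\nabla$. Let $V(z)$ be the value $W(1)$ for the geodesic $t\mapsto tz$. This is a smooth vector field, and Lemma \ref{geod} gives $\ze=E\odot V$ and $z_iV^j=z_jV^i$. As $m\geq2$, $V^1$ vanishes on $\{z_1=0\}$. Hence $2V^1=uz_1$ with $u$ smooth, and so $\ze=u\,E\otimes E$. If $u(0)=0$, then the $2$-jet of $\ze$ vanishes at $x$, and $\ze=0$ near $x$. Assume then that $u(0)\neq0$.

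The Christoffel symbols vanish at the origin. For $i\neq j$, equation \eqref{eq} therefore gives
\[
0=\nabla_i\ze^{jj}=(\pa_iu)z_j^2+O(|z|^3),
\]
so $du(0)=0$. The function $\ep/|dz|$ also has a critical point at the origin, because $\nabla\ep=0$. In the scale $|dz|$ we thus have $\ze=c\,u_1\,E\otimes E$, with $c\neq0$ constant and $u_1=1+O(|z|^2)$.

On the other hand, \eqref{gauge} gives
\[
(c\,E\otimes E)^B=\big(1+cB(E,E)\big)^{-\frac m{m+1}}c\,E\otimes E
\]
near the origin. By Taylor's formula there is a smooth symmetric $B$ with $1+cB(E,E)=u_1^{-(m+1)/m}$. So $\ze$ is equivalent to $c\,E\otimes E$. Finally, a constant dilation of the coordinates preserves $E$ and rescales $|dz|$, so we can arrange that $c=\pm1$.
\end{proof}

\begin{proposition}\label{linear}
If $m\geq2$, $\ze(x)=0$ and $\mu(x)\neq0$, then near $x$, in suitable coordinates, $\ze$ is equivalent to $(E\odot\pa_1,|dz|)$.

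The same holds at a boundary point if $\im\ze$ is tangent to the boundary. The coordinates are then taken on an extension of the manifold across its boundary.
\end{proposition}

\begin{proof}
Start with coordinates in which the Christoffel symbols vanish at the origin and $\mu(x)=\pa_1$. By \eqref{eq},
\begin{equation}\label{jet}
\ze=E\odot\pa_1+O(|z|^2),\qquad\pa_i\ze^{11}=O(|z|^2)\quad(i\geq2).
\end{equation}
Take $\alpha=dz_1$ and $v=\ze\alpha$ in Lemma \ref{flow}. Then $s(x)=1$ and $\beta(x)=0$.

\smallskip\noindent\emph{Step 1: linearization of $v$.}
Let $\Delta_\la(z)=(\la^2z_1,\la z_2,\dots,\la z_m)$ and $v_0=z_1\pa_1+E$, so that the flow of $v_0$ is $\Delta_{e^t}$. By \eqref{jet}, the Taylor expansion of $\ze^{11}$ contains no term $z_iz_j$ with $i,j\geq2$. Consequently
\[
v_\la:=\Delta_\la^*v=v_0+\la w_\la ,
\]
where $w_\la$ is smooth in $(\la,z)$ for $0\leq\la\leq1$ and vanishes at the origin. Now $\la\pa_\la v_\la=[v_0,v_\la]=-\la[w_\la,v_\la]$. Let $\psi_\la$ be the flow of the time dependent field $w_\la$, with $\psi_0=\mathrm{id}$. It is defined near the origin for $0\leq\la\leq1$, and $\pa_\la(\psi_\la^*v_\la)=0$. So $\psi_1^*v=v_0$.

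We pass to the coordinates given by $\psi_1$, in which $v=v_0$. The vector $\mu(x)$ spans the eigenspace of the linear part of $v$ for the eigenvalue $2$. After rescaling $z_1$ we therefore still have $\mu(x)=\pa_1$, and hence $\ze=E\odot\pa_1+O(|z|^2)$.

\smallskip\noindent\emph{Step 2: passage to the limit.}
Put $\la=e^t\in(0,1]$. In Lemma \ref{flow} we have $\phi_t=t+\chi_\la$, and
\[
\chi_\la=-\int_\la^1\frac{\Delta_u^*s-1}{u}\,du,\qquad B_t=-2\int_\la^1e^{-2\chi_u}\,\frac{\Delta_u^*\beta}{u^3}\,du .
\]
Since $s(x)=1$ and $\beta(x)=0$, both integrands are smooth down to $u=0$. Thus $\chi_\la$, $B_t$ and $A_t$ extend smoothly to $\la=0$. As $A_t(x)=1$, the extension of $A_t$ is invertible near $x$. Lemma \ref{flow} now reads
\[
\la^2\Delta_\la^*\ze=e^{-2\chi_\la}A_t^{-1}\ze,\qquad\la^{-m-1}\Delta_\la^*\ep=e^{(m+1)\chi_\la}(\det A_t)^{1/2}\ep .
\]
So $(\ze,\ep)$ is equivalent to the limit of the left-hand sides as $\la\to0$. By Taylor's formula this limit is
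\[
\big(E\odot\pa_1+Q(z_2,\dots,z_m)\,\pa_1\otimes\pa_1,\ c\,|dz|\big),
\]
with $Q$ a quadratic form and $c>0$ a constant. Replacing $z_1$ by $z_1-Q/2$ removes $Q$, and rescaling $z_2$ makes $c=1$.

In the boundary case, extend $\ze$ and $\nabla$ smoothly across the boundary. Step 1 uses \eqref{eq} only through jets at $x$, so it is unaffected. As $v$ is tangent to the boundary, its flow preserves the original manifold near $x$, and we carry out Step 2 there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Apply Proposition \ref{split}. If $m=1$, choose a coordinate $z$ on $N$ with $\ep_N=|dz|$. If $m\geq2$, apply Proposition \ref{quadratic} or \ref{linear} to $\ze_N$, and then Lemma \ref{product}(ii). This gives the normal forms.

Conversely, each $\ze_\perp$ satisfies \eqref{eq} for the flat connection on $\R^m$. The corresponding vector field is $\mu_\perp=\frac12f'\pa_z$ in case (ii), and
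\begin{equation}\label{muperp}
\mu_\perp=0,\quad E,\quad-E,\quad\pa_{z_1}
\end{equation}
respectively in case (iii). By Lemma \ref{product} and Proposition \ref{gaugeprop}, every $\ze_0^B$ is a solution.

In case (iii), $\ze_0$ has a constant signature $(P,Q,n-P-Q)$ on an open dense set. For the four forms, $(P,Q)$ is respectively
\begin{equation}\label{generic}
(p,q),\qquad(p+1,q),\qquad(p,q+1),\qquad(p+1,q+1).
\end{equation}
These are distinct, so exactly one of the forms occurs. Now replace $E$ in $\ze_0$ by the full Euler field $\tilde E=E+\sum y_i\pa_{y_i}$. This gives a flat solution \eqref{flat} of signature $(p,q,m)$ at the origin. Its form $H$ is degenerate, with $P$ positive and $Q$ negative eigenvalues. So this flat solution has the same generic signature as $\ze_0$, and its normal form must be $\ze_0$. In case (i), $\eta$ is itself a flat solution.
\end{proof}

\subsection{The strata and their geometries}

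In the coordinates of Theorem \ref{one}, $\ze$ is represented by the pair $(A^{-1}\ze_0,|\det A|^{1/2}|dy\,dz|)$, where $A=1+\ze_0B$. We call this the \emph{adapted scale}. By Lemmas \ref{mu} and \ref{product} and Proposition \ref{gaugeprop}, in this scale we have
\begin{equation}\label{adapted}
\im\ze=\im\ze_0,\qquad\tau=\pm\det\ze_\perp,\qquad\mu=A^{-1}\mu_\perp\equiv\mu_\perp\pmod{\im\ze}.
\end{equation}
In particular $\{z=0\}$ is an integral manifold of the smooth singular distribution $\im\ze$. There is thus an integral manifold through every point, and so $M$ is partitioned into maximal connected integral manifolds \cite{Sus}. We call these the \emph{leaves}. The signature of $\ze$ is constant on a leaf $F$. The restriction $\ze|_F$ is a nondegenerate weighted tensor on $F$, and so defines a conformal structure.

\begin{proposition}\label{leaves}
Each leaf $F$ is of exactly one of the following types.

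\noindent (a) The field $\mu$ is tangent to $F$. Then $F$ is totally geodesic, and locally there are scales with $\mu|_F=0$. In these scales $(\ze|_F)^{-1}$ is a metric, unique up to a constant factor, whose Levi-Civita connection is induced by $\nabla$.

\noindent (b) The field $\mu$ is nowhere tangent to $F$. Then locally $F$ is a hypersurface in a totally geodesic submanifold $F'$. Its two sides are open subsets of leaves of type (a), and $F$ is a projective infinity of order $2$ for their metrics.
\end{proposition}

\begin{proof}
By \eqref{rescale}, tangency of $\mu$ does not depend on the scale. By \eqref{adapted}, $\mu$ is tangent to $\{z=0\}$ everywhere or nowhere, according to whether $\mu_\perp(0)$ vanishes. Since $F$ is connected, this gives the dichotomy.

If $\mu_\perp(0)=0$, then $\mu|_F=0$ in the adapted scale. In any scale with this property $\nabla\ze=0$ along $F$. So $TF=\im\ze$ and $\ze|_F$ are parallel along $F$. Two such scales differ by a function $\phi$ with $\ze\,d\phi=0$ on $F$, and so $\phi|_F$ is locally constant. This proves (a).

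If $\mu_\perp(0)\neq0$, then either $m=1$ and $f'(0)\neq0$, or $\ze_\perp=E\odot\pa_{z_1}$. Put $w=f(z_1)$ or $w=2z_1$ respectively, and let $F'=\{z_j=0\text{ for }j\geq2\}$. Along $F'$ we have
\[
\ze_\perp=w\,\pa_{z_1}\otimes\pa_{z_1},\qquad\mu_\perp=\tfrac12w'\,\pa_{z_1}.
\]
So near the origin $F'\setminus F$ is an integral manifold. On it, $\phi=-\frac12\log|w|$ satisfies
\[
\mu+\ze\,d\phi=A^{-1}(\mu_\perp+\ze_0\,d\phi)=0 .
\]
Hence both sides are of type (a), with Levi-Civita connection induced by $\nabla-dw/(2w)$. By continuity $F'$ is totally geodesic. As $w$ is a defining function for $F$ in $F'$, (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Let $x\in\cD(\ze)$, and work in the adapted scale. By \eqref{adapted} there are three possibilities near $x$:
\begin{itemize}
\item[(A)] $m=1$, and $\tau=\pm f(z)$;
\item[(B)] $m=2$, $\ze_\perp=E\odot\pa_{z_1}$, and $\tau=\pm z_2^2$;
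\item[(C)] any other form with $m\geq2$, and then $\tau\equiv0$.
\end{itemize}

(i) If $x\in\cD_k$ with $k<\infty$, we are in case (A) or (B). So $\tau=\pm t^k$, where $t$ is a defining function for a hypersurface through $x$. Near $x$ we have $\cD(\ze)=\cD_k=\{t=0\}$, and \eqref{LC} gives projective compactness of order $2/k$. The signature of $\ze$ is that of $\ze_0$, which changes across $\{t=0\}$ exactly when $k$ is odd.

(ii) Where $\tau=0$, the matrix of $L(\ze)$ has determinant $-K(\mu,\mu)$, and $K$ has rank at most one. So $L(\ze)$ is nondegenerate if and only if $K\mu\neq0$. By \eqref{dtau} this means $d\tau\neq0$. At such a point we are in case (A), and $\cD_1$ is locally a leaf.

(iii) In case (A) with $k\geq2$, $\cD_k$ is locally a leaf $F$ of type (a). In case (B) we have $k=2$, and $\ze$ has rank $n-2$ exactly on $\Sigma_0=\{z_1=z_2=0\}$. This is a leaf of type (b), with $F'=\cD_2$. So Proposition \ref{leaves} gives everything except the normalization of the metrics and the restricted solution.

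Consider a scale $\ep$ with $\mu|_F=0$, and write $\tau=\pm t^k$ in this scale. Along $F$, compare $\ep$ with the density $\vol((\ze|_F)^{-1})\,|dt|$. In the adapted scale both are constant multiples of $|\det A|^{1/2}|dy\,dz|$. A change of scale with $\phi|_F$ constant multiplies them by $e^{(n+1)\phi}$ and $e^{(n-1+2/k)\phi}$ respectively. As $k\neq1$, there is a unique choice along $F$ for which they agree. This fixes the metric.

For $k=2$, the pair $(\ze|_{\cD_2},\ep/|dt|)$ transforms under changes of scale by \eqref{rescale}, with $n-1$ in place of $n$. So it is a weighted tensor on $\cD_2$. Off $\Sigma_0$ it is the solution determined by the metric just constructed. By continuity it is a solution on all of $\cD_2$.

(iv) Clearly $\cD_\infty$ is closed. At a frontier point, $\tau$ vanishes to infinite order but not identically nearby, so we are in case (A). Then $\cD_\infty=\R^{n-1}\times Z$ locally, where $Z$ is the set of zeros of $f$ of infinite order. Each slice lies in a leaf of type (a).

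At any other point, Theorem \ref{one} gives the claim about the partition unless $m=1$. If $m=1$, then $f$ vanishes to finite order or identically near $0$. So it has the sign of $\pm z$, $\pm z^2$ or $0$. The flat solutions $\eta+\tilde E\odot\pa_z$, $\eta\pm\tilde E\otimes\tilde E$ and $\eta$ have determinants $\pm(2z-\eta^{-1}(y,y))$, $\pm z^2$ and $0$, and they realize these partitions. Finally, if $\bp$ is real analytic then so is $\tau$.

(v) By \eqref{generic}, there are $P,Q$ with $P+Q\leq n-2$ for which the following open set is non-empty: the set $U$ of points having a neighbourhood on an open dense subset of which $\ze$ has signature $(P,Q,n-P-Q)$. On the closure of $U$ the rank is at most $n-2$, so Theorem \ref{one}(iii) applies there. Each point of the closure therefore has a generic signature of its own, and so lies in $U$. Hence $U=M$. By the proof of Theorem \ref{one}, $\ze$ is everywhere locally equivalent to a flat solution whose form $H$ has signature $(P,Q,n+1-P-Q)$. All such $H$ lie in one orbit of $SL(n+1,\R)$.
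\end{proof}

\begin{remark}\label{torus}
For a $2\pi$-periodic function $f$, the solution $\eta\oplus f(z)\,\pa_z\otimes\pa_z$ and the connection from Lemma \ref{product} descend to the torus $T^{n-1}\times S^1$. For $f=\sin^kz$ we get $\cD(\ze)=\cD_k\neq\varnothing$. Any closed set $Z\subset S^1$ is the zero set of a smooth function vanishing to infinite order on $Z$, and this gives $\cD(\ze)=\cD_\infty=T^{n-1}\times Z$. Taking for $Z$ a Cantor set shows that the exception in Theorem \ref{two}(iv) is real, even on closed manifolds.
\end{remark}

\subsection{Projective compactification in all orders}

\begin{proof}[Proof of Theorem \ref{three}]
Assume (a). By Section \ref{background}, $\ze$ extends to $\overline M$, and $\tau$ vanishes exactly on the boundary. For $v=\ze\alpha$, equation \eqref{dtau} gives $v(\tau)=2\alpha(\mu)\tau$. If $v$ were transverse to the boundary at some point, $\tau$ would vanish along an integral curve of $\pm v$ entering the interior. So $\im\ze$ is tangent to the boundary.

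By Proposition \ref{split}, near a boundary point $x$ the solution is equivalent to $\eta\oplus\ze_N$. Here $\ze_N(x)=0$, and $\ze_N$ is degenerate exactly on $\pa N$.

If $m=1$, then $\ze_N=\pm f(z)\,\pa_z\otimes\pa_z$ on $z\geq0$, with $f$ as in the statement. From $g=g_0+B/|\tau_0|$ we obtain \eqref{form1}, with $h=\eta^{-1}+B$.

Suppose that $m\geq2$. If $\mu_N(x)$ were zero, Lemma \ref{geod}, applied to a geodesic entering the interior, would produce interior points where $\ze_N$ has rank at most one. This is impossible, so Proposition \ref{linear} applies. Since $E\odot\pa_1$ has rank at most two, $m=2$. Its determinant is $-z_2^2$, so the boundary is $\{z_2=0\}$, and after a reflection $z_2\geq0$. With $z=z_2$ and $u=2z_1$ we have
\[
(E\odot\pa_1)^{-1}=\frac{z\,du\,dz-u\,dz^2}{z^2},\qquad|\tau_0|=z^2 .
\]
This gives \eqref{form2}, again with $h=\eta^{-1}+B$. In both cases $\ze_0(x)=\eta$. So invertibility of $1+\ze_0B$ at $x$ is equivalent to the stated nondegeneracy of $h$.

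Conversely, assume (b). Complete $z$, respectively $(u/2,z)$, to coordinates using functions $y_i$, and put $B=h-\eta^{-1}$ for any choice of $\eta$. Near $x$, $g$ is then the metric of $\ze_0^B$. By Lemma \ref{product} and Proposition \ref{gaugeprop}, this is a solution for a projective structure which is smooth up to the boundary. That structure contains $\nabla^g$ in the interior, so the local extensions agree on overlaps. Since $\tau$ vanishes on the boundary, $\nabla^g$ does not extend.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mcor}]
In the adapted scale $|\tau|$ is $f(z)$ or $z^2$. So $k$ is locally constant on $\Sigma$, and the claims on the order follow from Section \ref{background}. If $k=1$, take $\rho=z$ in \eqref{form1} and absorb the terms of lower order into $h$.

Let $2\leq k<\infty$. Taylor expansion shows that $1/f$ has a primitive of the form
\[
-\frac{a(z)\,z^{1-k}}{k-1}+c\log z,
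\]
with $a$ smooth, $a(0)>0$ and $c$ constant. By the implicit function theorem there is a smooth $w(z)$ with
\[
e^{(1-k)w}-(k-1)c\,z^{k-1}w=a(z).
\]
For $\rho=ze^{w}$ the primitive equals $-\rho^{1-k}/(k-1)+c\log\rho$. Hence $dz/f=(\rho^{-k}+c\rho^{-1})\,d\rho$. Substitute this into \eqref{form1}, and absorb $\pm c^2\rho^{-2}d\rho^2$ and the positive smooth factor $\rho^k/f$ into $h$. This gives the stated form.

Along any smooth curve meeting $\Sigma$ transversally in this chart, the length element of $g$ is $(\rho^{-k}+c\rho^{-1}+O(1))\,d\rho$. Its residue $c$ is the coefficient of the logarithmic divergence of the length, and does not depend on the parameter used. So $c$ is a well defined, locally constant function on the set of points of type \eqref{form1}. In a chart of type \eqref{form2}, the $z$-lines with $u\neq0$ have length element $|u|^{1/2}(z^{-2}+O(1))\,dz$, so $c=0$ there. Extended by zero to the points of type \eqref{form2}, $c$ is therefore locally constant on $\Sigma$, and hence constant.
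\end{proof}

\begin{remark}
Corollary 1.3 of \cite{FG} states that a scalar-flat metric satisfying condition (a) of Theorem \ref{three} is projectively compact of order $1$, provided that $L(\ze)$ has rank $n$ on all of $\overline M$ (taken connected and orientable). It is enough to assume rank $n$ at one point of each boundary component. Indeed $\det L(\ze)\equiv0$, so the rank is $n$ near that point. The result of \cite{FG} gives $k=2$ there, and $k$ is constant on the component.

The rank condition cannot be omitted altogether. By Corollary \ref{mcor}, the metric
\[
g=z^{-8}dz^2+z^{-4}(dy_1^2+dy_2^2)
\]
is projectively compact of order $1/2$. With $r=z^{-3}/3$ and $\omega=(3r)^{2/3}$ it equals $dr^2+\omega^2(dy_1^2+dy_2^2)$. Its scalar curvature is $-4\omega''/\omega-2(\omega'/\omega)^2=0$.
\end{remark}

\end{document}
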